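\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcf}{{\rm hcf}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[A short proof of the K\"uhn--Osthus theorem]{A short proof of the K\"uhn--Osthus theorem on perfect graph packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a fixed graph. K\"uhn and Osthus identified the graphs $H$ for which minimum degree
$$\left(1-\frac{1}{\chi_{cr}(H)}\right)n+O(1)$$
forces a perfect $H$-packing in graphs whose order $n$ is a multiple of $|H|$, where $\chi_{cr}$ is the critical chromatic number. This completed the determination of the minimum degree threshold for every $H$, up to an additive constant. We give a short proof of their theorem which keeps the constant error term. It needs neither the Regularity lemma nor the Blow-up lemma, and it assumes no result on almost perfect packings. All questions of divisibility are settled by one absorbing set of bounded size.
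\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A family of disjoint copies of a graph $H$ in a graph $G$ is an \emph{$H$-packing}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. We always assume that $H$ has an edge. For $n$ divisible by $|H|$, we write $\delta(H,n)$ for the least minimum degree that forces a perfect $H$-packing in a graph of order~$n$. Hajnal and Szemer\'edi~\cite{HSz} showed that $\delta(K_\ell,n)=(1-1/\ell)n$. For general $H$, Alon and Yuster~\cite{AY} proved the corresponding upper bound with an error term $o(n)$, which was later reduced to a constant.

\begin{thm}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{KSS}
Each graph $H$ has a constant $C$ such that $\delta(H,n)\le(1-1/\chi(H))n+C$ for all $n$ divisible by~$|H|$.
\end{thm}

A smaller degree may suffice if $H$ has an unbalanced colouring. Call a proper colouring with $\chi(H)$ colours \emph{optimal}, and let $\sigma(H)$ be the least size of a colour class in an optimal colouring. Koml\'os~\cite{Kom} defined the \emph{critical chromatic number}
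$$\chi_{cr}(H):=(\chi(H)-1)\frac{|H|}{|H|-\sigma(H)}$$
and proved that minimum degree $(1-1/\chi_{cr}(H))n$ yields an $H$-packing which misses only $o(n)$ vertices. Shokoufandeh and Zhao~\cite{SZ} improved $o(n)$ to~$O(1)$.

\subsection{Main result}
Whether the last few vertices can be covered as well depends on the arithmetic of~$H$. Let $\hcf_\chi(H)$ be the highest common factor of all differences between the sizes of two classes in the same optimal colouring, with $\hcf_\chi(H):=\infty$ if all these differences vanish. Let $\hcf_c(H)$ be the highest common factor of the orders of the components of~$H$. Following~\cite{KO}, we write $\hcf(H)=1$ if
\begin{itemize}
\item $\chi(H)\ge3$ and $\hcf_\chi(H)=1$, or
\item $\chi(H)=2$, $\hcf_\chi(H)\le2$ and $\hcf_c(H)=1$.
\end{itemize}
Our purpose is to give a short proof of the main theorem of~\cite{KO}.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{main}
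If $\hcf(H)=1$, then there is a constant $C=C(H)$ with the following property. If $G$ has $n$ vertices, $|H|$ divides $n$ and $\delta(G)\ge(1-1/\chi_{cr}(H))n+C$, then $G$ has a perfect $H$-packing.
\end{thm}

Put $\chi^*(H):=\chi_{cr}(H)$ if $\hcf(H)=1$, and $\chi^*(H):=\chi(H)$ otherwise. Theorems~\ref{KSS} and~\ref{main} and the examples in Proposition~\ref{examples} give the threshold for every graph.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{general}
Each graph $H$ has a constant $C$ such that, for all $n$ divisible by~$|H|$,
$$-1\le\delta(H,n)-\left(1-\frac1{\chi^*(H)}\right)n\le C.$$
\end{thm}

Exactly as in~\cite{KO}, Theorem~\ref{KSS} is quoted for the upper bound in Theorem~\ref{general} when $\hcf(H)\ne1$. It plays no part in the proof of Theorem~\ref{main}. That proof relies only on Erd\H{o}s's theorem on complete partite hypergraphs, Farkas' lemma, Hall's theorem and the bounded differences inequality.

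The original proof uses the Regularity lemma, the Blow-up lemma and Koml\'os's theorem. It has a non-extremal case and three extremal cases, and divisibility has to be arranged in each of them. Here divisibility is dealt with once, by an absorbing set of bounded size whose construction does not depend on whether $G$ is close to extremal. The constant $C$ pays for removing this set. Everywhere else we may then lose a bounded number of vertices, so what remains is the theorem of Shokoufandeh and Zhao for $\chi_{cr}(H)<\chi(H)$. We give a short proof of that too (Lemma~\ref{almost}), without their explicit constant.

\subsection{Related work}
Theorem~\ref{main} with $o(n)$ in place of $C$ also follows from more general results of Hyde and Treglown~\cite{HyT}, of Hurley, Joos and Lang~\cite{HJL} and of Lang~\cite{Lang}. We know of no earlier proof of the constant error term other than that in~\cite{KO}.

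The closest work in method is~\cite{Lang}; see also~\cite{LS}. From it we take the idea of replacing the Regularity lemma by a random sample of bounded size, which is then blown up using Erd\H{o}s's theorem. Combining Farkas' lemma with a greedy choice of cliques, and describing divisibility by lattices, are ideas found in Keevash and Mycroft~\cite{KM}. For their use in graph packings see~\cite{HaT,HHP,MMS}. In particular, Lemma~\ref{fractional} is a relative of the stability theorem of Hladk\'y, Hu and Piguet~\cite{HHP}. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The exchanges in Lemma~\ref{lattice} are those of~\cite{KO}, and the use of sparse sets and stars in Section~\ref{sec:extremal} follows~\cite{KSS,KO,SZ}.

Two steps appear to be new. One is the reduction of Theorem~\ref{main} to Lemma~\ref{almost} by a bounded absorbing set. The other is to sample the members of a maximum packing, which bounds the number of uncovered vertices by a constant in a single exchange.

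\subsection{Organization of the paper}
Section~\ref{sec:notation} contains notation and the lower bounds, and Section~\ref{sec:tools} the tools. In Section~\ref{sec:overview} we state three main lemmas. They are proved in Sections~\ref{sec:nonextremal}--\ref{sec:extremal}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

\section{Notation and extremal examples}\label{sec:notation}
We write $[s]:=\{1,\dots,s\}$, and $e(A)$ for the number of edges spanned by a vertex set~$A$. The set of \emph{non-neighbours} of $v$ in $G$ is $\Nbar(v):=V(G)\setminus N(v)$. It includes $v$ itself, so a graph of order $n$ has minimum degree at least $n-m$ precisely when $|\Nbar(v)|\le m$ for all~$v$. Constants in a hierarchy $a\ll b\ll c$ are positive and are chosen from right to left, each small enough in terms of those to its right.

Let $F$ be a graph and $y$ a vector of non-negative integers indexed by~$V(F)$. The \emph{blow-up} $F(y)$ has a class of $y_v$ vertices for each $v\in V(F)$, and two classes are completely joined when the corresponding vertices are adjacent. If all $y_v$ equal $t$ we write~$F(t)$. For a homomorphism $\phi\colon J\to F$, let $x_\phi$ be the vector whose $v$th entry is $|\phi^{-1}(v)|$. As $F(x_\phi)$ has a spanning copy of $J$,
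\begin{equation}\label{blowup}
F\Big(\sum_\phi c_\phi x_\phi\Big)\text{ has a perfect $J$-packing for all integers }c_\phi\ge0.
\end{equation}

The lower bound in Theorem~\ref{general} comes from the following examples, which are taken from~\cite{Kom,KO}.

\begin{prop}\label{examples}
If $|H|$ divides $n$, then some graph of order $n$ and minimum degree at least $(1-1/\chi^*(H))n-2$ has no perfect $H$-packing.
\end{prop}
\begin{proof}
Let $\ell:=\chi(H)$. If $\hcf(H)=1$, take a complete $\ell$-partite graph with one class of size $\sigma(H)n/|H|-1$ and the others as equal as possible. No class has more than $n/\chi_{cr}(H)+1$ vertices, and each copy of $H$ needs $\sigma(H)$ vertices of the first class.

If $\ell=2$ and $\hcf_c(H)>1$, choose $a\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ not divisible by $\hcf_c(H)$, and take two disjoint cliques of orders $a$ and~$n-a$.

In the remaining cases $\hcf_\chi(H)\ge2$, and $\hcf_\chi(H)\ge3$ if $\ell=2$. Take a complete $\ell$-partite graph with classes as equal as possible, and move one vertex to another class if $\ell$ divides~$n$. Two class sizes now differ by~$1$, or possibly by $2$ if $\ell=2$. A perfect $H$-packing would make this difference a multiple of $\hcf_\chi(H)$, or zero if $\hcf_\chi(H)=\infty$.
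\end{proof}

\section{Erd\H{o}s's theorem and other tools}\label{sec:tools}
We use three standard facts in the following forms.
\begin{itemize}
\item \emph{Farkas' lemma.} If a rational vector $y$ is not a non-negative rational combination of the rational vectors $x_1,\dots,x_p$, then there is a vector $w$ with $w\cdot y<0$ and $w\cdot x_i\ge0$ for all~$i$.
\item \emph{Hall's theorem.} A bipartite graph with two classes of size $r$ and minimum degree at least $r/2$ has a perfect matching.
\item \emph{The bounded differences inequality}~\cite{McD}. If a function of $s$ independent random variables changes by at most $d$ when one variable is changed, then it deviates from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/(sd^2))$.
\end{itemize}

Erd\H{o}s~\cite{Erd} proved that, for fixed $s,t$ and $c>0$ and large $n$, every $s$-uniform hypergraph with $n$ vertices and at least $cn^s$ edges contains a complete $s$-partite $s$-uniform hypergraph with classes of size~$t$. We need a coloured version.

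\begin{lemma}\label{erdos}
Let $1/n\ll c,1/p,1/s,1/t$ and $|X|=n$. Suppose that at least $cn^s$ tuples in $X^s$ are coloured, using at most $p$ colours. Then there are disjoint $t$-sets $X_1,\dots,X_s\subseteq X$ such that all tuples in $X_1\times\dots\times X_s$ are coloured and have the same colour.
\end{lemma}
\begin{proof}
The tuples of the most frequent colour form an $s$-partite hypergraph on $s$ disjoint copies of~$X$. Erd\H{o}s's theorem gives a complete subhypergraph with classes of size $st$. Choose $t$-subsets of these classes which are disjoint in~$X$.
\end{proof}

The next lemma lets us build copies of $H$ through prescribed vertices.

\begin{lemma}\label{embed}
Let $q\ge0$, $k\ge1$ and $1/n\ll\rho\ll c,1/t,1/(q+k)$. Let $G$ be a graph of order $n$ in which every vertex has at most $m$ non-neighbours. Let $A_1,\dots,A_q,W$ be disjoint vertex sets with $|A_i|\ge cn$ and $|W|\ge(k-1)m+cn$, such that at most $\rho n^2$ pairs of vertices from different sets are non-adjacent. Then for each $v\in V(G)$ there is a copy of $K_{q+k}(t)$ with one class in each $A_i$, with $k-1$ classes in $W\cap N(v)$, and with its last class in~$W$.
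\end{lemma}
\begin{proof}
Choose a clique $w_1,\dots,w_k$ in $W$ vertex by vertex, with $w_1,\dots,w_{k-1}\in N(v)$. Each vertex has to be adjacent to at most $k-1$ given ones, so there are at least $cn$ choices for it. Add one arbitrary vertex from each~$A_i$. This gives at least $(cn)^{q+k}$ tuples, of which at most $(q+k)^2\rho n^{q+k}$ are not cliques. Apply Lemma~\ref{erdos} to the others, with one colour.
\end{proof}

\section{Preliminaries and overview of the proof}\label{sec:overview}
From now on $H$ is a fixed graph with $\chi_{cr}(H)<\chi(H)$. This holds whenever $\hcf(H)=1$, since some optimal colouring is then unbalanced. Put
$$h:=|H|,\quad \ell:=\chi(H),\quad z_1:=(\ell-1)\sigma(H),\quad z:=h-\sigma(H),\quad \xi:=z_1/z.$$
Then $0<\xi<1$ and $\chi_{cr}(H)=\ell-1+\xi$. For $1\le k\le\ell$, let $B_k$ be the complete $k$-partite graph with $k-1$ \emph{large} classes of size $z$ and one \emph{small} class of size~$z_1$. Thus $|B_k|=(k-1+\xi)z$. The \emph{bottlegraph} $B:=B_\ell$ has a perfect $H$-packing: take $\ell-1$ copies of $H$, put a colour class of size $\sigma(H)$ from each into the small class, and distribute the other colour classes cyclically among the large classes.

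Theorem~\ref{main} will follow quickly from the next two lemmas, whose proofs are independent of each other. Only the second uses that $\hcf(H)=1$.

\begin{lemma}\label{almost}
There is a constant $D=D(H)$ such that every graph $G$ with $\delta(G)\ge(1-1/\chi_{cr}(H))|G|$ has a $B$-packing, and hence an $H$-packing, which misses at most $D$ vertices.
\end{lemma}

\begin{lemma}\label{absorb}
Let $\hcf(H)=1$ and $1/n\ll1/M\ll\beta,1/D,1/h$. Let $G$ be a graph of order $n$ with $\delta(G)\ge(1-1/\chi_{cr}(H))n$. Then there are vertex sets $Z$ and $X$, with $|Z|\le M$ and $|X|\le\beta n$, such that $G[Z\cup L]$ has a perfect $H$-packing whenever $L\subseteq V(G)\setminus(Z\cup X)$, $|L|\le D$ and $h$ divides $|Z\cup L|$.
\end{lemma}

We will set $Z$ aside, apply Lemma~\ref{almost} to the rest of $G$, adjust the packing so that the uncovered vertices avoid $X$, and absorb these into~$Z$.

The heart of Lemma~\ref{almost} is the case when $G$ has no large sparse set. Here the degree condition can be relaxed slightly.

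\begin{lemma}\label{nonextremal}
Let $2\le k\le\ell$ and $1/n\ll1/D\ll\eps\ll\eta\ll1/h$, and put $m:=n/(k-1+\xi)$. Let $G$ be a graph of order $n$ such that
\begin{itemize}
\item[(i)] every vertex has at most $(1+\eps)m$ non-neighbours, and
\item[(ii)] every set of at least $(1-\eta)m$ vertices spans at least $\eta m^2$ edges.
\end{itemize}
Then $G$ has a $B_k$-packing which misses at most $D$ vertices.
\end{lemma}

To prove Lemma~\ref{almost} in general, we split off as many large sparse sets as possible, say $q$ of them, and apply Lemma~\ref{nonextremal} with $k=\ell-q$ to the remainder. Each copy of $B_k$ is then extended to a copy of $B$ by one class from each sparse set.

\section{The non-extremal case: proof of Lemma~\ref{nonextremal}}\label{sec:nonextremal}
\subsection{A fractional version}
We first show that conditions of this kind give a perfect packing in a blow-up.

\begin{lemma}\label{fractional}
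Let $2\le k\le\ell$, $0<\eta\le1/k$ and $0<\eps\le\xi\eta/k$. Let $F$ be a graph of order $f$ and put $m:=f/(k-1+\xi)$. Suppose that every vertex has at most $d:=(1+\eps)m$ non-neighbours and that every independent set has fewer than $(1-2\eta)m$ vertices. Then $F(t)$ has a perfect $B_k$-packing for some $t\ge1$.
\end{lemma}
\begin{proof}
For an ordered clique $Q=(v_1,\dots,v_k)$ in $F$, let $x_Q$ be the vector with entry $1$ at $v_1,\dots,v_{k-1}$, entry $\xi$ at $v_k$ and $0$ elsewhere. Then $zx_Q=x_\phi$ for a homomorphism $\phi\colon B_k\to F$. If the all-ones vector $\one$ is a non-negative rational combination of the $x_Q$, we clear denominators and use~\eqref{blowup}. Otherwise Farkas' lemma gives a vector $w$ with $w\cdot\one<0$ and $w\cdot x_Q\ge0$ for all~$Q$. Label the vertices $1,\dots,f$ so that $w_1\le\dots\le w_f$.

We define ordered cliques $Q_0,\dots,Q_{k-1}$. In $Q_0$, each $v_p$ is the least vertex adjacent to all of $v_1,\dots,v_{p-1}$. For $j\ge1$ we form $Q_j$ in the same way, except that $v_j$ and $v_{j+1}$ are chosen together: they form an edge in the common neighbourhood of $v_1,\dots,v_{j-1}$ whose larger end is as small as possible. For every $i\in[f]$,
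\begin{itemize}
\item[(a)] in $Q_j$ with $j\ge1$ we have $v_j,v_{j+1}\le i$ if $i\ge(j-\eta)m$;
\item[(b)] in $Q_j$ with $j\ge0$ we have $v_p\le i$ if $i>(p-1)d$ and $p\ne j$.
\end{itemize}
Indeed, in~(a) the vertices $v_1,\dots,v_{j-1}$ have at least $i-(j-1)d\ge(1-2\eta)m$ common neighbours in $[i]$, and these span an edge. If $j\ge1$ and $p=j+1$, then (b) follows from~(a). Otherwise (b) holds because $v_1,\dots,v_{p-1}$ have at most $(p-1)d$ non-neighbours in total. As $f>(k-1)d$, the same arguments with $i=f$ show that all the choices can be made.

Let $x:=(1-(k-1)\eta)x_{Q_0}+\eta(x_{Q_1}+\dots+x_{Q_{k-1}})$. We claim that
$$\Delta_i:=x_1+\dots+x_i-i/m\ge0\qquad\text{for all }i\in[f].$$
Let $j:=\lceil i/d\rceil\le k$. By (a) and (b), each of our cliques has its first $j$ vertices in $[i]$, with the possible exception of the $j$th vertex of $Q_j$ when $j<k$. If $j=k$, this gives $x_1+\dots+x_i=k-1+\xi\ge i/m$. If $j<k$ and $i<(j-\eta)m$, it gives $x_1+\dots+x_i\ge j-\eta>i/m$. In the remaining case $Q_j$ has its first $j+1$ vertices in $[i]$ by~(a), and so
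$$x_1+\dots+x_i\ge j+\eta\xi\ge j(1+\eps)\ge i/m.$$
This proves the claim. Since $\Delta_f=0$, summation by parts yields
$$w\cdot x-\frac{w\cdot\one}{m}=\sum_{i<f}(w_i-w_{i+1})\Delta_i\le0.$$
But $w\cdot x\ge0>w\cdot\one$, a contradiction.
\end{proof}

\subsection{Enlarging a packing}
We now apply Lemma~\ref{fractional} to a sample of~$G$. The sample consists of whole members of a given packing, so a blow-up of it can be repacked without disturbing the other members.

\begin{proof}[Proof of Lemma~\ref{nonextremal}]
Put $b:=|B_k|$ and choose $s,t$ with $1/D\ll1/t\ll1/s\ll\eps$. Call a graph $F$ on the vertex set $([s]\times[b])\cup\{*\}$ \emph{good} if $F(t')$ has a perfect $B_k$-packing for some $t'\ge1$. Any multiple of $t'$ then works too, so we may choose $t$ to work for all good graphs.

Suppose that a maximum $B_k$-packing of $G$ misses more than $D$ vertices. Choose a set $L$ of uncovered vertices with $D-b<|L|\le D$ and $|L|\equiv n\pmod b$. Partition $V(G)\setminus L$ into ordered $b$-sets, called \emph{blocks}, so that the vertex set of each member of the packing is a block.

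Given a sequence $S=(P_1,\dots,P_s)$ of blocks and $v\in L$, let $(i,p)$ represent the $p$th vertex of $P_i$ and let $*$ represent~$v$. Let $F(S,v)$ be the graph on $([s]\times[b])\cup\{*\}$ in which two vertices are joined if they represent adjacent vertices of $G$, except that we omit all edges inside the sets $\{i\}\times[b]$.

\medskip\noindent\textbf{Claim.} \emph{Fix $v\in L$ and choose $P_1,\dots,P_s$ independently and uniformly at random. Then $F:=F(S,v)$ is good with probability at least $3/4$.}

\smallskip\noindent
Put $m':=(sb+1)/(k-1+\xi)$. Consider a vertex $x$ of~$F$. If $x=(i,p)$, condition on $P_i$, so that the vertex $u$ represented by $x$ is fixed. Each remaining random block contains any given vertex outside $L$ with probability $b/(n-|L|)$. Hence both of
$$\frac{|\Nbar_F(x)|}{m'}-\frac{|\Nbar_G(u)|}{m}\qquad\text{and}\qquad\frac{e_F(\Nbar_F(x))}{m'^2}-\frac{e_G(\Nbar_G(u))}{m^2}$$
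have mean $O(1/s)$, and changing one block changes them by $O(1/s)$. The implied constants depend only on~$H$. By the bounded differences inequality and a union bound over the $sb+1$ vertices $x$, with probability at least $3/4$ all these quantities lie in $[-\eps,\eps]$. Assume that they do.

By~(i), every vertex of $F$ has at most $(1+2\eps)m'$ non-neighbours. Suppose that $F$ has an independent set $I$ with $|I|\ge(1-\eta/2)m'$, and let $x\in I$ represent~$u$. Then $I\subseteq\Nbar_F(x)$, so $|\Nbar_G(u)|\ge(1-\eta)m$. By~(ii), $\Nbar_F(x)$ therefore spans at least $(\eta-\eps)m'^2$ edges. But each of these edges has an end outside $I$, so there are at most $(\eta/2+2\eps)(1+2\eps)m'^2$ of them, a contradiction. Thus Lemma~\ref{fractional}, with $\eta/4$ and $2\eps$ in place of $\eta$ and $\eps$, shows that $F$ is good. This proves the claim.

\medskip
By the claim and Markov's inequality, at least half of all sequences $S$ are such that $F(S,v)$ is good for at least half of the vertices $v\in L$. For each such $S$, the pigeonhole principle gives a good graph $F$ and a $t$-set $T\subseteq L$ with $F(S,v)=F$ for all $v\in T$. Colour $S$ with the pair $(F,T)$. The number of colours is bounded independently of~$n$. So Lemma~\ref{erdos} gives disjoint families $\cP_1,\dots,\cP_s$ of $t$ blocks each, such that all sequences in $\cP_1\times\dots\times\cP_s$ have the same colour $(F,T)$.

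The union of $T$ and these $st$ blocks has a spanning copy of $F(t)$: the class of $*$ is $T$, and the class of $(i,p)$ consists of the $p$th vertices of the blocks in~$\cP_i$. So this union has a perfect $B_k$-packing. Use it to replace those members of our maximum packing which are among the $st$ blocks. All previously covered vertices stay covered, and now $T$ is covered too. This contradicts maximality.
\end{proof}

\section{Packings in blow-ups: proof of Lemma~\ref{absorb}}\label{sec:absorb}
The condition $\hcf(H)=1$ enters through the following lemma alone.

\begin{lemma}\label{lattice}
Let $\hcf(H)=1$, and let $F$ be a graph in which every set of at most $\ell-1$ vertices has a common neighbour. Then each vector in $\mathbb{Z}^{V(F)}$ whose entries sum to a multiple of $h$ is an integer combination of the vectors $x_\phi$, where $\phi$ ranges over the homomorphisms $H\to F$.
\end{lemma}
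\begin{proof}
Let $\Lambda$ be the group generated by the $x_\phi$, and let $\ee_u$ be the unit vector at~$u$. Every vertex and every edge of $F$ lies in a~$K_\ell$. In particular, $\Lambda$ contains a vector with sum~$h$. So it suffices to show that $\ee_u-\ee_{u'}\in\Lambda$ for all $u,u'$.

Let $uv$ be an edge, and let $a,a'$ be the sizes of two classes in an optimal colouring of~$H$. Map $H$ onto a $K_\ell$ containing $uv$ so that these classes go to $u$ and~$v$. Interchanging them shows that $(a-a')(\ee_u-\ee_v)\in\Lambda$. Hence $\hcf_\chi(H)(\ee_u-\ee_v)\in\Lambda$. If $\ell\ge3$ we are done, because $\hcf_\chi(H)=1$ and $F$ is connected.

If $\ell=2$, we obtain $2(\ee_u-\ee_v)\in\Lambda$. As $\hcf_c(H)=1$, some component of $H$ has odd order. Interchanging only the two classes of this component shows that an odd multiple of $\ee_u-\ee_v$ lies in~$\Lambda$. Thus $\ee_u-\ee_v\in\Lambda$ for every edge~$uv$. Given any $u,u'$, choose edges $uv$ and~$u'v'$. Map $H$ onto $uv$, and then move one component $J$ to~$u'v'$. It follows that $|J|(\ee_u-\ee_{u'})\in\Lambda$ for every component $J$, and so $\ee_u-\ee_{u'}\in\Lambda$.
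\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorb}]
Choose $s,t$ with $1/M\ll1/t\ll1/s\ll\beta,1/D,1/h$. Say that a vertex $v$ \emph{sees} a tuple $S=(u_1,\dots,u_s)\in V(G)^s$ if $u_i\in\Nbar(v)$ for fewer than $s/(\ell-1)$ indices~$i$. Call $S$ \emph{typical} if it is seen by each $u_i$ and by all but at most $\beta n/2$ vertices of~$G$.

An entry of a uniformly random tuple $S$ lies in $\Nbar(v)$ with probability at most $1/(\ell-1+\xi)<1/(\ell-1)$. So the probability that a fixed vertex does not see $S$ is exponentially small in~$s$. The same holds for each $u_i$, by conditioning on its value. By a union bound and Markov's inequality, at least half of all tuples are typical.

Colour each typical tuple with the graph on $[s]$ in which $ij$ is an edge when $u_iu_j\in E(G)$. Lemma~\ref{erdos} gives disjoint $M$-sets $V_1,\dots,V_s$ such that all tuples in $V_1\times\dots\times V_s$ are typical and have the same colour~$F$. Each vertex of $F$ has fewer than $s/(\ell-1)$ non-neighbours, so Lemma~\ref{lattice} applies to~$F$. Put $y:=\sum_\phi x_\phi$, where the sum is over all homomorphisms $H\to F$. Every vertex of $F$ lies in a $K_\ell$, so every $y_i$ is positive. Choose $Z_i\subseteq V_i$ of size $ty_i$ and let $Z:=Z_1\cup\dots\cup Z_s$. Then $|Z|\le ths^h\le M$, and $h$ divides~$|Z|$.

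Fix $t$ disjoint tuples in $Z_1\times\dots\times Z_s$, and let $X$ be the set of vertices which see fewer than half of them. As these tuples are typical, $|X|t/2\le t\beta n/2$. So $|X|\le\beta n$.

Now let $L$ be as in the lemma, and let $v\in L$. If $v$ sees one of the fixed tuples $(u_1,\dots,u_s)$, we can greedily choose a clique $(i_1,\dots,i_\ell)$ in $F$ with $u_{i_1},\dots,u_{i_{\ell-1}}\in N(v)$. Indeed, each step imposes at most $\ell-1$ conditions, and each condition excludes fewer than $s/(\ell-1)$ indices. Since $v\notin X$, the same clique arises from at least $t/(2s^\ell)\ge Dh$ of the fixed tuples. For this clique, $v$ has at least $Dh$ neighbours in each of $Z_{i_1},\dots,Z_{i_{\ell-1}}$, so $v$ can take the place of a vertex of $Z_{i_\ell}$ in a copy of~$H$. In this way we greedily cover $L$ by $|L|$ disjoint copies of $H$, each with $h-1$ vertices in~$Z$.

Suppose that these copies use $a_i$ vertices of~$Z_i$. Then $\sum_ia_i=(h-1)|L|$ is a multiple of $h$, so Lemma~\ref{lattice} gives $a=\sum_\phi c_\phi x_\phi$ for some integers~$c_\phi$. The pair $(F,a)$ lies in a finite set depending only on $s$, $D$ and $h$, so we may assume that $|c_\phi|\le t$ for all~$\phi$. The unused part of $Z$ has a spanning copy of $F(ty-a)$, and $ty-a=\sum_\phi(t-c_\phi)x_\phi$. By~\eqref{blowup}, this part has a perfect $H$-packing.
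\end{proof}

\section{The extremal case: proof of Lemma~\ref{almost}}\label{sec:extremal}
Suppose that the lemma fails. Then there is a sequence of graphs $G$ satisfying the degree condition in which the number of vertices missed by a maximum $B$-packing tends to infinity. Asymptotic notation will refer to this sequence. Write $n:=|G|$ and $m:=\lfloor zn/|B|\rfloor$, so that every vertex has at most $m$ non-neighbours. Fix $\gamma\ll1/h$.

\subsection{Splitting off the sparse sets}
Let $q\ge0$ be maximal such that, along some subsequence, $G$ has disjoint $m$-sets $U_1,\dots,U_q$ with $e(U_i)=o(n^2)$. Pass to this subsequence. Since $\xi<1$ we have $\ell m>n$ for large $n$, so $k:=\ell-q\ge1$. Let $U_0:=V(G)\setminus(U_1\cup\dots\cup U_q)$. By maximality of $q$, there is a constant $\eta\ll1/h$ such that, for large $n$,
\begin{equation}\label{dense}
\text{every $m$-subset of $U_0$ spans at least $3\eta n^2$ edges.}
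\end{equation}
For $i\in[q]$, let $A_i$ be the set of all vertices of $G$ with at most $\gamma n$ neighbours in~$U_i$. Let $W$ be the set of vertices lying in no~$A_i$. Every vertex $v$ satisfies
\begin{equation}\label{outside}
|\Nbar(v)\setminus U_i|\le m-|\Nbar(v)\cap U_i|=|N(v)\cap U_i|.
\end{equation}
So a vertex of $A_i$ has at most $\gamma n$ non-neighbours outside $U_i$, and in particular the $A_i$ are disjoint. We call $A_1,\dots,A_q,W$ the \emph{parts}. Summing~\eqref{outside} over $v\in U_i$ shows that only $o(n^2)$ edges are missing between $U_i$ and its complement. Together with $e(U_i)=o(n^2)$, this gives $|A_i\triangle U_i|=o(n)$. Hence, for large $n$:
\begin{itemize}
\item[(a)] $|A_i|=m+s_i$ with $s_i=o(n)$, and $|W|=(k-1+\xi)m+o(n)$. Only $o(n^2)$ pairs of vertices from different parts are non-adjacent.
\item[(b)] Each vertex of $A_i$ has at most $2\gamma n$ neighbours in $A_i$ and at most $2\gamma n$ non-neighbours outside~$A_i$.
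\item[(c)] Each vertex of $W$ has at least $\gamma n/2$ neighbours in each~$A_i$.
\end{itemize}
Call a vertex of $W$ \emph{bad} if it has more than $2\gamma n$ non-neighbours outside~$W$. By~(a) there are $o(n)$ bad vertices.

\subsection{Covering the bad vertices and adjusting the sizes}
We first show that if $s_i\ge2z$, then $G[A_i]$ contains $s_i$ disjoint stars with $z$ leaves. If not, a maximal family of such stars covers a set $Y$ of fewer than $(z+1)s_i=o(n)$ vertices. As $\delta(G[A_i])\ge s_i$, each vertex of $A_i\setminus Y$ has at least $s_i-z\ge s_i/2$ neighbours in~$Y$. By~(b) this gives $(m/2)(s_i/2)\le(z+1)s_i\cdot2\gamma n$, contrary to the choice of~$\gamma$.

We can therefore choose $o(n)$ disjoint vertex sets, called \emph{seeds}, as follows:
\begin{itemize}
\item each bad vertex forms a seed;
\item if $s_i\ge2z$, take $s_i$ stars with $z$ leaves in $A_i$;
\item if $s_i<0$, take $\lfloor|s_i|/(z-z_1)\rfloor$ subsets of $A_i$ of size~$z_1$.
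\end{itemize}
We extend the seeds one at a time to disjoint copies of $B$, in such a way that the copy for a seed $S$ meets $A_j$ in $S$ if $S\subseteq A_j$, and in exactly $z$ vertices otherwise. In each step we apply Lemma~\ref{embed} with $c=\gamma/3$ and $t=z$, after deleting from the sets named below the $o(n)$ vertices which lie in seeds or in earlier copies.

If $S=\{v\}$ with $v$ bad, we use the sets $N(v)\cap A_j$ and $W$, which are large enough by (a) and~(c). This gives a $K_\ell(z)$ with all classes but the last in~$N(v)$. We let $v$ and $z_1-1$ vertices of the last class form the small class of~$B$.

If $S\subseteq A_i$, we use the common neighbourhoods of $S$ in the parts other than~$A_i$. By~(b), these omit at most $2(z+1)\gamma n$ vertices of those parts. We obtain a $K_{\ell-1}(z)$ which is completely joined to~$S$. If $|S|=z_1$, then $S$ is the small class of~$B$. If $S$ is a star, then its leaves form a large class, and its centre forms the small class together with $z_1-1$ vertices from one of the classes in~$W$.

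Let $p=o(n)$ be the number of seeds. Remove the $p$ copies of $B$, and let $A_i'$ and $W'$ be what is left of the parts. A star in $A_i$ makes its copy use $z+1$ vertices of $A_i$, and a $z_1$-set in $A_i$ makes it use $z-(z-z_1)$ vertices. So $|A_i'|=m-pz+O(1)$. Writing $r_0:=n/|B|-p$, we have
\begin{equation}\label{sizes}
|A_i'|=zr_0+O(1)\text{ for all }i\in[q],\qquad\text{and hence}\qquad|W'|=|B_k|r_0+O(1).
\end{equation}

\subsection{Packing the remainder}
We claim that $G[W']$ has a $B_k$-packing which misses $O(1)$ vertices. This is clear if $k=1$, as $B_1$ has no edges. For $k\ge2$ we check the conditions of Lemma~\ref{nonextremal}. We have $m':=|W'|/(k-1+\xi)=m+o(n)$, so (i) holds for any fixed $\eps>0$ once $n$ is large. For~(ii), let $Y\subseteq W'$ with $|Y|\ge(1-\eta)m'$. Since $|Y\setminus U_0|=o(n)$ and $|U_0|\ge m$, some $m$-subset of $U_0$ has at most $2\eta n$ vertices outside~$Y$. Then~\eqref{dense} gives $e(Y)\ge\eta n^2\ge\eta m'^2$, and the claim follows.

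By~\eqref{sizes}, there is an integer $r=r_0-O(1)$ such that we can choose $r$ disjoint copies of $B_k$ in $W'$, and $z$ disjoint $r$-sets in each~$A_i'$. We take these $qz$ sets in turn and distribute the vertices of each among the $r$ growing copies, one vertex per copy. A vertex of $A_i'$ may be added to a copy if it is adjacent to all current vertices of that copy outside~$A_i'$. No bad vertices remain, so every vertex involved has at most $2\gamma n$ non-neighbours outside its own part. Thus each vertex is barred from at most $2\gamma n$ copies, and each copy bars at most $2|B|\gamma n$ vertices. Both numbers are less than $r/2$, so Hall's theorem provides each distribution.

At the end we have $r$ copies of~$B$. Together with the $p$ earlier copies they miss $|B|(r_0-r)=O(1)$ vertices. This contradicts the choice of our sequence and proves Lemma~\ref{almost}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
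Let $D\ge1$ be as in Lemma~\ref{almost}, and choose $1/C\ll1/M\ll\beta\ll1/D,1/h$. Let $G$ be as in the theorem. Its order $n$ is large, since $n>\delta(G)\ge C$. Apply Lemma~\ref{absorb}, with $Dh^2$ in place of $D$, to obtain sets $Z$ and~$X$. As $|Z|\le M\le C$, the graph $G-Z$ satisfies the degree condition of Lemma~\ref{almost}. So it has an $H$-packing which misses a set $L_0$ of at most $D$ vertices.

Let $W$ be the set of vertices covered by those members of this packing which avoid~$X$. With $m:=n/(\ell-1+\xi)$ we have
$$|W|\ge n-M-D-h\beta n\ge(\ell-1)m+\xi m/2.$$
Repeated applications of Lemma~\ref{embed} with $q=0$, $k=\ell$ and $t=h$ therefore give $|L_0|$ disjoint copies of $H$, each consisting of one vertex of $L_0$ and $h-1$ vertices of~$W$. Add these copies to the packing and discard the at most $Dh$ old members which meet them. The set $L$ of vertices of $G-Z$ which are now uncovered has size at most~$Dh^2$. It lies in $W$, and so it avoids~$X$. Moreover, $h$ divides $|Z\cup L|$ because $h$ divides~$n$. Hence $G[Z\cup L]$ has a perfect $H$-packing, which completes a perfect $H$-packing of~$G$.\qed

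\end{document}
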